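\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{claim}[theorem]{\indent\sc Claim}
\numberwithin{equation}{section}

\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Strong convergence of Hessians]{Ricci curvature and strong convergence of Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 58J05.}
\keywords{Gromov-Hausdorff convergence, Ricci curvature, and Hessian.}

\begin{abstract}
Along a noncollapsed sequence of Riemannian manifolds with only a lower Ricci curvature bound, we prove that $L^p$-strong convergence of Laplacians implies $L^p$-strong convergence of Hessians for every $1<p<2$.
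In the collapsed case the same holds for the components tangent to the limit space.
We prove the case $p=2$ for noncollapsed sequences whose scalar curvatures are bounded in $L^q$ for some $q>1$.
Examples show that this case fails for $q=1$, and that it fails for collapsed Ricci-flat sequences.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge 2$ and let $\{(M_i,m_i)\}_i$ be pointed complete $n$-dimensional Riemannian manifolds with a uniform lower Ricci bound, which we rescale to $\Ric_{M_i}\ge -(n-1)$.
Put $\upsilon_i:=\vol/\vol\,B_1(m_i)$ and suppose that $(M_i,m_i,\upsilon_i)$ converges in the measured Gromov-Hausdorff sense to a space $(M_\infty,m_\infty,\upsilon)$ which is not a point.
We use the sign convention $\Delta=-\mathrm{div}\,\nabla$.
A property holds \textit{locally} on a ball if it holds on every concentric ball of smaller radius.

In \cite{H} Honda defined weak and strong $L^p$-convergence of tensor fields along such a sequence.
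Consider functions $f_i\in C^2(B_R(m_i))$ such that
\begin{equation}\label{hyp}
\sup_i\left(\|f_i\|_{H_{1,p}}+\|\Delta f_i\|_{L^p}\right)<\infty,\qquad f_i\to f_\infty\ \text{weakly on }B_R(m_\infty).
\end{equation}
His main theorem \cite[Theorem 1.3]{H} treats $p=2$.
It says that $f_\infty$ is weakly twice differentiable, and that for some $p_1>1$ the following hold locally:
\begin{enumerate}
\item[\textbf{(H1)}] $f_i,\nabla f_i$ $L^{2p_1}$-converge strongly to $f_\infty,\nabla f_\infty$.
\item[\textbf{(H2)}] $|\nabla f_\infty|^2\in H_{1,p_1}$, and $\nabla|\nabla f_i|^2$ $L^{p_1}$-converges weakly to $\nabla|\nabla f_\infty|^2$.
\item[\textbf{(H3)}] $\Delta f_i,\Hess_{f_i}$ $L^2$-converge weakly to $\Delta^\upsilon f_\infty,\Hess_{f_\infty}$.
\end{enumerate}
Weak convergence does not control nonlinear expressions in the Hessian, and several results of \cite{H}, among them the Bochner formula on $M_\infty$, take strong convergence as a hypothesis.
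Since strong convergence passes to traces, it requires strong convergence of $\Delta f_i$.
This paper is about the converse:

\textbf{Question}:\, If $\Delta f_i$ converges strongly, does $\Hess_{f_i}$ converge strongly?

Honda later gave a positive answer for $p=2$ when the sequence is noncollapsed and has a \textit{two-sided} Ricci bound \cite[Section 2]{Hspec}, using the codimension four theorem of Cheeger-Naber \cite{CN}.
Honda-Zhang \cite[Corollary A.6]{HZ} obtained $L^p$-strong convergence of Hessians when harmonic charts converge strongly in $W^{2,p}$.
Under a lower bound alone, Ambrosio-Honda \cite[Corollary 10.4]{AH} extended the weak convergence to $\mathrm{RCD}$ spaces.
Our first result shows that below the exponent $2$, the lower bound already gives strong convergence:

\begin{theorem}\label{main}
Let $1<p<2$ and assume \eqref{hyp}.
Then $f_\infty$ is weakly twice differentiable, and locally $\Hess_{f_i}$ $L^p$-converges weakly to $\Hess_{f_\infty}$.
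If locally $\Delta f_i$ $L^p$-converges strongly, then the following hold locally on $B_R(m_\infty)$:
\begin{enumerate}
\item $\Hess_{f_i}(V_i,W_i)$ $L^p$-converges strongly to $\Hess_{f_\infty}(V_\infty,W_\infty)$ whenever $V_i,W_i$ are uniformly bounded vector fields which $L^2$-converge strongly to $V_\infty,W_\infty$.
\item If the sequence is noncollapsed, then $\Hess_{f_i}$ $L^p$-converges strongly to $\Hess_{f_\infty}$.
\end{enumerate}
\end{theorem}

Noncollapsing cannot be removed from $(2)$.
Indeed, its conclusion forces $\Delta^\upsilon f_\infty=-\mathrm{tr}\,\Hess_{f_\infty}$, which is false for the collapsing spheres in \cite[subsection 4.5]{H}.

At the endpoint $p=2$, an integral bound on the scalar curvature $s_{M_i}$ with any exponent above $1$ can replace the two-sided bound of \cite{Hspec}:

\begin{theorem}\label{endpoint}
Assume that the sequence is noncollapsed and that
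\begin{equation}\label{scal}
\sup_i\|s_{M_i}\|_{L^q(B_R(m_i))}<\infty\quad\text{for some }q>1.
\end{equation}
If \eqref{hyp} holds with $p=2$ and locally $\Delta f_i$ $L^2$-converges strongly, then locally $\Hess_{f_i}$ $L^2$-converges strongly to $\Hess_{f_\infty}$.
\end{theorem}

The ranges $p<2$ and $q>1$ are optimal, and at $p=2$ noncollapsing is needed even for the tangential components:

\begin{theorem}\label{examples}
We have the following:
\begin{enumerate}
\item For every $n\ge2$ there is a noncollapsed sequence of closed $n$-manifolds with nonnegative sectional curvature, with $\sup_i\|s_{M_i}\|_{L^1}<\infty$ and with a smooth limit, carrying eigenfunctions $f_i$ such that $f_i,\Delta f_i$ converge uniformly but $\Hess_{f_i}$ does not $L^2$-converge strongly.
\item There is a collapsed sequence of complete Ricci-flat $4$-manifolds, carrying convergent $1$-Lipschitz harmonic functions $f_i$, such that on some ball $\Hess_{f_i}(\nabla f_i,\nabla f_i)$ does not $L^2$-converge strongly.
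\end{enumerate}
\end{theorem}

Thus for noncollapsed sequences with a lower Ricci bound and $1<p<\infty$, the Question has a positive answer in general if and only if $p<2$.
We do not know whether \eqref{scal} can be weakened to uniform integrability of $s_{M_i}$.

For $q\le n/2$, condition \eqref{scal} lies outside the usual range of harmonic radius estimates.
We use the following $\epsilon$-regularity theorem instead.
It requires no smallness of $\|\Ric\|_{L^q}$.

\begin{theorem}\label{epsreg}
For every $q>1$ there is $\delta=\delta(n,q)>0$ with the following property.
Let $(M,m)$ be a complete $n$-manifold with
\begin{equation}\label{flat}
\Ric_M\ge-\delta,\qquad d_{GH}\left(B_{1/\delta}(m),B_{1/\delta}(0_n)\right)\le\delta.
\end{equation}
Then every $h\in C^\infty(B_4(m))$ with $|\nabla h|,|\Delta h|,|\nabla\Delta h|\le1$ satisfies
\[\int_{B_1(m)}|\Hess_h|^{2q}d\vol\le C(n,q)\left(1+\int_{B_2(m)}|\Ric_M|^qd\vol\right).\]
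\end{theorem}

We give two applications.
The first determines the exponent $p_1$ and upgrades \textbf{(H2)} to strong convergence.
Collapsing is allowed.
Compare with the exponent $2n/(2n-1)$ in \cite{Hell}.

\begin{corollary}\label{exponent}
Let $n\ge3$ and assume \eqref{hyp} with $p=2$.
Then \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}} hold with $p_1=n/(n-1)$, and no larger $p_1$ works in general.
If locally $\Delta f_i$ $L^2$-converges strongly, then locally $\nabla f_i$ $L^{2n/(n-2)}$-converges strongly and $\nabla|\nabla f_i|^2$ $L^{n/(n-1)}$-converges strongly.
\end{corollary}

In \cite[subsection 4.6]{H}, a Ricci tensor of $M_\infty$ is defined under an $L^q$-bound as a subsequential weak limit, so it could depend on the approximating sequence.
The second application excludes this in the noncollapsed case and removes the hypothesis on Hessians from the Bochner formula there.
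For two-sided Ricci bounds this is due to Honda \cite{Hspec}.

\begin{corollary}\label{bochner}
Assume that the sequence is noncollapsed and satisfies \eqref{scal}.
Then on $B_R(m_\infty)$, $\Ric_{M_i}$ $L^q$-converges weakly to a tensor $\Ric_{M_\infty}$ determined by the limit space alone, and $s_{M_i}$ $L^q$-converges weakly to its trace.
If $f_i$ are as in Theorem \ref{endpoint} and uniformly Lipschitz, then
\begin{align*}
-\frac12\int\langle d\phi,d|df_\infty|^2\rangle d\upsilon
&=\int\phi\left(|\Hess_{f_\infty}|^2+\Ric_{M_\infty}(\nabla f_\infty,\nabla f_\infty)\right)d\upsilon\\
&\quad+\int\Delta^\upsilon f_\infty\left(\langle d\phi,df_\infty\rangle-\phi\Delta^\upsilon f_\infty\right)d\upsilon
\end{align*}
for every compactly supported Lipschitz function $\phi$ on $B_R(m_\infty)$.
\end{corollary}

The paper is arranged as follows.

Section $2$ collects the known results that we use.

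Section $3$ proves Theorem \ref{main}.
For sufficiently regular $h_i$, Bochner's formula bounds $\Delta|\nabla h_i|^2$ in $L^1$.
The truncation method of Boccardo-Murat \cite{BM} turns this into strong convergence of $d|\nabla h_i|^2$, from which the Hessians are recovered by polarization.

Section $4$ treats the exponent $2$.
Theorem \ref{epsreg} follows by applying the compactness results of Section $3$ to blow-ups of a harmonic chart.
It prevents concentration of $|\Hess|^2$ near regular points, and a capacity argument prevents concentration on the singular set.
We then construct the examples.

Section $5$ contains the two applications.

\section{Preliminaries}
\subsection{Notation.}
We regard all $M_i$ and $M_\infty$ as subsets of one proper metric space realizing the convergence.
Along a sequence, integrals and norms refer to $\upsilon_i$ and $\upsilon$ unless stated otherwise.
The mean value of $F$ over $B$ is denoted by $[F]_B$, and $d_{GH}$ is the pointed Gromov-Hausdorff distance.
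We put $\|f\|_{W^{2,p}}:=\|f\|_{H_{1,p}}+\|\Hess_f\|_{L^p}$.
When proving convergence to a specified limit, we pass to subsequences freely.

As in \cite{H}, we fix a weakly second order differential structure on $M_\infty$ associated with the sequence.
The resulting Hessian is independent of the choices \cite[subsection 1.1]{Hell}.
Weak twice differentiability is defined on Borel sets, and it is stable under restriction and under countable unions up to null sets.
Hessians of two such functions agree a.e.\ on the set where the functions agree \cite[subsections 2.2--2.4]{H}.

\subsection{$L^p$-convergence.}
Let $1<p<\infty$.
An $L^p$-bounded sequence of tensor fields $T_i$ \textit{converges weakly} to $T_\infty$ if the integrals over balls of its pairings with tensor products of differentials and gradients of distance functions converge to those of $T_\infty$.
It \textit{$L^p$-converges strongly} if in addition $\limsup_i\|T_i\|_{L^p}\le\|T_\infty\|_{L^p}$.
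We use the following properties on balls.
For (P1) and (P2) see \cite[Section 3]{H}.
\begin{enumerate}
\item[(P1)] Bounded sequences have weakly convergent subsequences, and the norm is weakly lower semicontinuous.
If $T_i$ converges weakly and $S_i$ converges strongly with the conjugate exponent, then $\int\langle T_i,S_i\rangle\to\int\langle T_\infty,S_\infty\rangle$.
Every $L^p$-tensor field on the limit is a strong limit.
\item[(P2)] Strong convergence is preserved by sums, contractions, pointwise norms and, for functions, composition with Lipschitz maps of $\R$.
Products and pairings with a uniformly bounded strongly convergent sequence preserve both weak and strong convergence.
If $T_i$ $L^p$-converges strongly, then it can be approximated in $L^p$ by uniformly bounded sequences, so $|T_i|^p$ is uniformly integrable.
\item[(P3)] If $w_i$ is bounded in $H_{1,p}$ and converges weakly to $w_\infty$, then $w_\infty\in H_{1,p}$, $w_i$ $L^p$-converges strongly, and $dw_i$ converges weakly to $dw_\infty$ \cite[subsection 4.1]{H}.
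\item[(P4)] Along a subsequence, every $w\in H_{1,2}$ is locally the limit of Lipschitz functions $z_i$ such that $z_i,dz_i$ $L^2$-converge strongly to $w,dw$.
If $w$ is Lipschitz with compact support in the ball, then the $z_i$ can be taken uniformly Lipschitz, uniformly convergent and compactly supported in the corresponding balls.
See \cite[Theorem 4.2]{Hlip} and \cite[subsection 4.1]{H}.
\item[(P5)] Along a subsequence, there are countably many convergent sequences $\{a_i^\alpha\}_i$ of uniformly Lipschitz harmonic functions, each defined on a convergent sequence of balls, such that for a.e.\ $x$ those $\nabla a^\alpha_\infty(x)$ which are defined span $T_xM_\infty$.
See \cite{CC3} and \cite[subsection 2.5.6]{H}.
\end{enumerate}
Two consequences will be useful.
First, if $T_i$ converges strongly with some exponent and is bounded in $L^p$, then it $L^t$-converges strongly for $1<t<p$, because uniform integrability gives convergence of the $L^t$-norms.
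Second, lower semicontinuity and the triangle inequality give:
\begin{enumerate}
\item[(P6)] Suppose that $T_i$ converges weakly, that $\{T_i^j\}_i$ $L^p$-converges strongly for each $j$, and that $\lim_j\limsup_i\|T_i-T_i^j\|_{L^p}=0$.
Then $T_i$ $L^p$-converges strongly.
\end{enumerate}

\subsection{Estimates on manifolds.}
Let $M$ be a complete $n$-manifold with $\Ric\ge-(n-1)$.
For a smooth function $h$ put
\[\beta(h):=|\Hess_h|^2+\Ric(\nabla h,\nabla h)+(n-1)|\nabla h|^2\ge|\Hess_h|^2.\]
Bochner's formula reads
\begin{equation}\label{boch}
\beta(h)=-\tfrac12\Delta|\nabla h|^2+\langle\nabla\Delta h,\nabla h\rangle+(n-1)|\nabla h|^2.
\end{equation}
We also use the identity
\begin{equation}\label{koszul}
\begin{split}
2\Hess_h(\nabla a,\nabla b)&=\langle\nabla a,\nabla\langle\nabla h,\nabla b\rangle\rangle+\langle\nabla b,\nabla\langle\nabla h,\nabla a\rangle\rangle\\
&\quad-\langle\nabla h,\nabla\langle\nabla a,\nabla b\rangle\rangle.
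\end{split}
\end{equation}
For concentric balls $B_r\subset B_R$ there is a smooth cutoff function with gradient and Laplacian bounded by $C(n,r,R)$ \cite[Theorem 6.33]{CC0}.
For the normalized measure, the local Poincar\'e and Sobolev inequalities hold with uniform constants, and a weak solution $U\ge0$ of $\Delta U\le AU$ satisfies
\begin{equation}\label{mean}
\sup_{B_r}U\le C(n,r,R,A)[U]_{B_R}.
\end{equation}
See \cite{SC}.
Finally, for $s\le1$ and $1<p<\infty$ we have the Fefferman-Stein inequality
\begin{equation}\label{FS}
[|F|^p]_{B_s(y)}\le C(n,p)\left([(F^\sharp)^p]_{B_s(y)}+[|F|]_{B_s(y)}^p\right),
\end{equation}
where
\[F^\sharp(x):=\sup_{0<r\le2s}\left[|F-[F]_{B_r(x)}|\right]_{B_r(x)}.\]
This is the inequality for bounded doubling spaces (see for instance \cite[Section 2]{DK}) applied to $B_s(y)$.
Note that $B_r(x)\cap B_s(y)$ contains a ball of radius $r/4$ if $x\in B_s(y)$ and $r\le2s$.

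\subsection{Noncollapsed limit spaces.}
The sequence is \textit{noncollapsed} if $\inf_i\vol\,B_1(m_i)>0$.
Then $\upsilon$ is a constant multiple of the Hausdorff measure $H^n$, $\upsilon(B_t(x))\le Ct^n$ for $t\le1$, and $\dim T_xM_\infty=n$ a.e.\ \cite{CC1,CC3}.
A point is \textit{regular} if all its tangent cones are $\R^n$, and \textit{singular} otherwise.
We need two results of Cheeger-Jiang-Naber.

\begin{theorem}[{\cite{CC1}, \cite[subsection 1.4]{CJN}}]\label{sing}
The singular set of a noncollapsed limit space is contained in a countable union of Borel sets of finite $H^{n-2}$-measure.
\end{theorem}

The next statement combines their transformation theorem \cite[Section 7]{CJN}, which has its origin in \cite{CN}, with the existence of splitting maps and the Reifenberg property \cite{CC0,CC1}.
For a map $v=(v^1,\dots,v^n)$ let $G_v:=(\langle\nabla v^a,\nabla v^b\rangle)_{ab}$.

\begin{theorem}\label{transf}
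For every $\epsilon>0$ there is $\delta=\delta(n,\epsilon)\in(0,\epsilon)$ such that, if \eqref{flat} holds, there is a harmonic map $u:B_4(m)\to\R^n$ with the following properties for all $x\in\overline B_2(m)$ and $0<t\le1$:
\begin{enumerate}
\item $d_{GH}(B_t(x),B_t(0_n))\le\epsilon t$.
\item For some $T_{x,t}\in GL_n(\R)$, the map $v=T_{x,t}u$ satisfies
\[\sup_{B_t(x)}|\nabla v|\le C(n),\qquad\left[|G_v-I|+t^2|\Hess_v|^2\right]_{B_t(x)}\le\epsilon.\]
\end{enumerate}
\end{theorem}

If $\epsilon\le\epsilon(n)$, then $du$ is invertible at every $x\in\overline B_2(m)$.
Indeed, as $t\to0$ the rescaled maps $t^{-1}T_{x,t}(u-u(x))$ subconverge smoothly to a harmonic map $v$ on $B_1(0_n)$ with $|\nabla v|\le C(n)$ and $[|G_v-I|]_{B_1(0_n)}\le\epsilon$.
Interior derivative estimates show that $G_v(0)$ is close to $I$.

\subsection{A Calder\'on-Zygmund inequality.}
Let $M$ be as in subsection $2.3$ and put $J:=(\Delta+1)^{-1}$.
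Part $(2)$ below is due to Cao-Cheng-Thalmaier \cite[Theorem 1.1]{CCT}.
We include a proof because we need both the dependence of the constant and the decomposition $(1)$, which goes back to Brezis-Strauss \cite{BS}.
The idea of deriving weak type bounds from such a decomposition is taken from Ouyang-Spector-Stockdale \cite{OSS}.

\begin{proposition}\label{CZ}
Let $F\in L^1(M)\cap L^2(M)$.
\begin{enumerate}
\item For every $\lambda>0$ there is $F_\lambda$ such that $|F_\lambda|\le\lambda$, $\|F_\lambda\|_{L^s}\le\|F\|_{L^s}$ for $1\le s\le2$, and $|F_\lambda|=\lambda$ a.e.\ on $\{J(F-F_\lambda)\ne0\}$.
\item $\|JF\|_{W^{2,p}}\le C(n,p)\|F\|_{L^p}$ for $1<p\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_\epsilon(t):=\max\{-\lambda,\min\{\lambda,t/\epsilon\}\}$.
Minimizing a convex functional gives $w_\epsilon\in H_{1,2}(M)$ with $(\Delta+1)w_\epsilon+b_\epsilon=F$, where $b_\epsilon:=\sigma_\epsilon(w_\epsilon)$.
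Let $\Gamma(t):=(t^2+\tau^2)^{s/2}-\tau^s\le|t|^s$.
Testing with $\Gamma'(b_\epsilon)$ gives $\int\Gamma'(b_\epsilon)(F-b_\epsilon)\ge0$, hence $\int\Gamma(b_\epsilon)\le\int\Gamma(F)$ by convexity.
Letting $\tau\to0$ we get $\|b_\epsilon\|_{L^s}\le\|F\|_{L^s}$.

Let $F_\lambda$ be a weak $L^2$-limit of $b_\epsilon$ along a sequence $\epsilon\to0$.
Then $w_\epsilon\to w:=J(F-F_\lambda)$ strongly in $L^2_{\mathrm{loc}}$.
Since $b_\epsilon w_\epsilon\ge\lambda|w_\epsilon|-\lambda^2\epsilon$, we have $F_\lambda w\ge\lambda|w|$.
This proves $(1)$.

The operator $\mathcal TF:=(JF,\nabla JF,\Hess_{JF})$ has $L^2$-norm at most $C(n)$, by integrating \eqref{boch} on the core $C_c^\infty(M)$ of $\Delta$.
As $w\in W^{2,2}_{\mathrm{loc}}$, we have $\mathcal TF=\mathcal TF_\lambda$ a.e.\ on $\{w=0\}$.
Thus
\[\vol\{|\mathcal TF|>\lambda\}\le\lambda^{-1}\|F_\lambda\|_{L^1}+C(n)\lambda^{-2}\|F_\lambda\|_{L^2}^2\le C(n)\lambda^{-1}\|F\|_{L^1},\]
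and Marcinkiewicz interpolation gives $(2)$.
\end{proof}

\section{$L^p$-convergence of Hessians for $p<2$}
\subsection{Functions with $L^1$-bounded Laplacians.}
The following lemma adapts the argument of \cite{BM} to varying spaces.
A version for uniformly Lipschitz functions is in \cite[subsection 4.1]{H}.
We will apply the lemma to $|\nabla h_i|^2$, for which no Lipschitz bound is available.

\begin{lemma}\label{trunc}
Let $w_i\in C^2(B_R(m_i))$ converge weakly to $w_\infty$, with $\sup_i(\|w_i\|_{H_{1,2}}+\|\Delta w_i\|_{L^1})<\infty$.
Then locally $dw_i$ $L^s$-converges strongly to $dw_\infty$ for every $1<s<2$.
\end{lemma}

\begin{proof}
Fix $r<r'<R$.
By (P3) and (P4) there are Lipschitz functions $z_i$ such that $z_i,dz_i$ $L^2$-converge strongly to $w_\infty,dw_\infty$ on $B_{r'}(m_\infty)$.
Then $e_i:=w_i-z_i$ is bounded in $H_{1,2}(B_{r'}(m_i))$ and $\|e_i\|_{L^2}\to0$.
For $\tau>0$ put $e_i^\tau:=\max\{-\tau,\min\{\tau,e_i\}\}$.
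By (P3), $de_i^\tau$ $L^2$-converges weakly to $0$.

Let $\phi_i$ be a fixed Lipschitz function of the distance from $m_i$, with values in $[0,1]$, equal to $1$ on $B_r(m_i)$ and supported in $B_{r'}(m_i)$.
Then
\begin{align*}
\int_{\{|e_i|<\tau\}}\phi_i|de_i|^2&=\int\phi_i\langle dw_i-dz_i,de_i^\tau\rangle\\
&=\int\phi_ie_i^\tau\Delta w_i-\int e_i^\tau\langle dw_i,d\phi_i\rangle-\int\langle\phi_idz_i,de_i^\tau\rangle.
\end{align*}
The first term is at most $C\tau$.
The second tends to $0$ because $\|e_i\|_{L^2}\to0$, and the third tends to $0$ by (P1).
Moreover
\[\|1_{\{|e_i|\ge\tau\}}de_i\|_{L^s}\le\upsilon_i(\{|e_i|\ge\tau\})^{1/s-1/2}\|de_i\|_{L^2}\to0.\]
Hence $\limsup_i\|de_i\|_{L^s(B_r(m_i))}\le C\sqrt\tau$.
Let $\tau\to0$ and use (P6).
\end{proof}

\subsection{Tame sequences.}
We call a sequence of smooth functions $h_i$ on a convergent sequence of balls \textit{tame} if, locally, it converges uniformly to a function $h_\infty$ and
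\[\sup_i\left\||h_i|+|\nabla h_i|+|\Delta h_i|+|\nabla\Delta h_i|\right\|_{L^\infty}<\infty.\]
Tame sequences on a given ball form a vector space.
By \textbf{(H1)}, their gradients converge strongly, locally, with every finite exponent.

Integrating \eqref{boch} against a cutoff function with bounded Laplacian bounds the nonnegative function $\beta(h_i)$ locally in $L^1$.
Using \eqref{boch} again, we get locally
\begin{equation}\label{mass}
\sup_i\left(\|\beta(h_i)\|_{L^1}+\|\Hess_{h_i}\|_{L^2}+\left\|\Delta|\nabla h_i|^2\right\|_{L^1}\right)<\infty.
\end{equation}
Mass bounds of this kind are familiar from \cite{CN,Sa}.

\begin{proposition}\label{tame}
Let $\{h_i\}_i,\{k_i\}_i$ be tame on $B_R(m_\infty)$ and let $1<p<2$.
Then locally $d\langle\nabla h_i,\nabla k_i\rangle$ $L^p$-converges strongly to $d\langle\nabla h_\infty,\nabla k_\infty\rangle$, and conclusions $(1)$ and $(2)$ of Theorem \ref{main} hold for $h_i$.
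\end{proposition}

\begin{proof}
By \eqref{mass}, Lemma \ref{trunc} applies locally to $|\nabla(h_i\pm k_i)|^2$.
This gives the first assertion.

By \textbf{(H3)} and (P2), $\Hess_{h_i}(V_i,W_i)$ converges weakly to $\Hess_{h_\infty}(V_\infty,W_\infty)$.
If $V_i,W_i$ are gradients of tame sequences, the convergence is locally $L^p$-strong by the first assertion and \eqref{koszul}.
By a partition of unity, the same is true if $V_i,W_i$ are finite sums
\begin{equation}\label{sums}
\sum_\alpha\phi^\alpha\nabla a_i^\alpha,
\end{equation}
where the $a_i^\alpha$ are as in (P5) and each $\phi^\alpha$ is a continuous function on the ambient space, compactly supported in the corresponding ball.

Define $t$ by $1/p=1/2+2/t$.
The limits of the sums \eqref{sums} are dense in $L^t(TB_R(m_\infty))$, since by (P5) an element of the dual space which annihilates all of them vanishes.
So for general $V_i,W_i$ and $\epsilon>0$ there are such sums $V_i',W_i'$ with
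\[\limsup_i\left(\|V_i-V_i'\|_{L^t}+\|W_i-W_i'\|_{L^t}\right)<\epsilon.\]
On any smaller ball, H\"older's inequality bounds $\|\Hess_{h_i}(V_i,W_i)-\Hess_{h_i}(V_i',W_i')\|_{L^p}$ by
\[\|\Hess_{h_i}\|_{L^2}\left(\|V_i-V_i'\|_{L^t}\|W_i\|_{L^t}+\|V_i'\|_{L^t}\|W_i-W_i'\|_{L^t}\right).\]
Thus $(1)$ follows from \eqref{mass} and (P6).

Now let the sequence be noncollapsed.
Choose a Borel orthonormal frame $E^1_\infty,\dots,E^n_\infty$ on $B_R(m_\infty)$ and vector fields $V_i^a$ which $L^2$-converge strongly to $E_\infty^a$.
Since $\||V_i^a|-1\|_{L^2}\to0$, we may replace $V_i^a$ by $V_i^a/\max\{1,|V_i^a|\}$.
Then the Gram matrix of $V_i^1,\dots,V_i^n$ tends to $I$ in $L^2$.
Apply the Gram-Schmidt process where this matrix is within $1/2$ of $I$, and take any Borel orthonormal frame elsewhere.
This gives orthonormal frames $E_i^a$ with $\|E_i^a-V_i^a\|_{L^2}\to0$.
Because $\dim M_i=n$, we have
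\[\Hess_{h_i}=\sum_{a,b=1}^n\Hess_{h_i}(E_i^a,E_i^b)\,(E_i^a)^*\otimes(E_i^b)^*\]
for all $i\le\infty$.
So $(2)$ follows from $(1)$ and (P2).
\end{proof}

\subsection{General case.}
\begin{lemma}\label{approx}
Let $1<p\le2$, assume \eqref{hyp}, and suppose that locally $\Delta f_i$ $L^p$-converges strongly.
For $r<R$ there are, along a subsequence, tame sequences $\{h_i^j\}_i$ on $B_r(m_\infty)$ with
\[\lim_{j\to\infty}\limsup_{i\to\infty}\|f_i-h_i^j\|_{W^{2,p}(B_r(m_i))}=0.\]
\end{lemma}

\begin{proof}
By (P3), $F_i:=1_{B_r(m_i)}(\Delta+1)f_i$ $L^p$-converges strongly.
Approximating its limit by Lipschitz functions, using (P4) and smoothing, we find $\Phi_i^j\in C_c^\infty(B_r(m_i))$ with
\[\sup_i\left\||\Phi_i^j|+|\nabla\Phi_i^j|\right\|_{L^\infty}<\infty,\qquad\limsup_i\|F_i-\Phi_i^j\|_{L^p}\le1/j.\]
Put $h_i^j:=f_i-J(F_i-\Phi_i^j)$.
Proposition \ref{CZ} gives the required estimate.

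It remains to check tameness for fixed $j$.
Write $h=h_i^j$ and $\Phi=\Phi_i^j$.
On $B_r(m_i)$ we have $(\Delta+1)h=\Phi$, so $h$ is smooth there.
For $U:=(1+h^2+|\nabla h|^2)^{1/2}$, formula \eqref{boch} and the inequality $|\nabla U|^2\le|\nabla h|^2+|\Hess_h|^2$ give
\[U\Delta U\le h\Phi+\langle\nabla\Phi,\nabla h\rangle+(n-1)|\nabla h|^2\le C_jU^2.\]
Since $U$ is bounded in $L^p$ uniformly in $i$, \eqref{mean} bounds it locally in $L^\infty$.
Then $\Delta h=\Phi-h$ and its gradient are also locally uniformly bounded.
The Arzel\`a-Ascoli theorem and a diagonal argument complete the proof.
\end{proof}

\textit{A proof of Theorem \ref{main}.}

We first prove the weak convergence.
Fix $r'<r<R$ and put $F_i:=1_{B_r(m_i)}(\Delta+1)f_i$.
For $\lambda\in\mathbf N$ let $w_i^\lambda:=J(F_i-(F_i)_\lambda)$ and $k_i^\lambda:=f_i-w_i^\lambda$.
By Proposition \ref{CZ},
\begin{equation}\label{bad}
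\|w_i^\lambda\|_{W^{2,p}}\le C,\qquad\upsilon_i(\{w_i^\lambda\ne0\})\le C\lambda^{-p},
\end{equation}
with $C$ independent of $i$ and $\lambda$.
On $B_r(m_i)$ we have $|(\Delta+1)k_i^\lambda|\le\lambda$.
Applying \eqref{mean} to $1+|k_i^\lambda|$ and then Caccioppoli's inequality, we see that for fixed $\lambda$ the norms $\|k_i^\lambda\|_{H_{1,2}}+\|\Delta k_i^\lambda\|_{L^2}$ are locally bounded on this ball.
Hence \textbf{(H1)} and \textbf{(H3)} apply along a subsequence, after smoothing $k_i^\lambda$ with an error at most $1/i$ in $W^{2,2}$.
So on $B_{r'}(m_\infty)$, each $k_i^\lambda$ converges strongly to a weakly twice differentiable function $k^\lambda$, and the Hessians converge weakly.

The functions $w_i^\lambda$ converge strongly to $f_\infty-k^\lambda$.
Passing to the limit in $\int\min\{1,N|w_i^\lambda|\}$ and letting $N\to\infty$, we get
\[\upsilon\left(\{f_\infty\ne k^\lambda\}\cap B_{r'}(m_\infty)\right)\le C\lambda^{-p}.\]
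Therefore $f_\infty$ is weakly twice differentiable on $B_{r'}(m_\infty)$, and $\Hess_{k^\lambda}\to\Hess_{f_\infty}$ in measure there as $\lambda\to\infty$.

The sequence $\Hess_{f_i}=\Hess_{k_i^1}+\Hess_{w_i^1}$ is bounded in $L^p(B_{r'}(m_i))$.
Let $T$ be a subsequential weak limit and let $1<s<p$.
As $\Hess_{w_i^\lambda}=0$ a.e.\ on $\{w_i^\lambda=0\}$, (P1) and \eqref{bad} give
\[\|T-\Hess_{k^\lambda}\|_{L^s}\le\liminf_i\|\Hess_{w_i^\lambda}\|_{L^s}\le C\lambda^{1-p/s}.\]
Thus $T=\Hess_{f_\infty}$, which proves the weak convergence.

Assertions $(1)$ and $(2)$ now follow from Lemma \ref{approx}, Proposition \ref{tame} and (P6). \hfill$\Box$

\section{$L^2$-convergence of Hessians}
\subsection{$\epsilon$-regularity.}
In this subsection we use the Riemannian measure.
Let $\epsilon\le\epsilon(n)$, let $(M,m)$ and $u$ be as in Theorem \ref{transf}, and let $h$ be as in Theorem \ref{epsreg}.
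Define a continuous function $\Theta\ge0$ on $\overline B_2(m)$ by
\[\Theta^2:=|\Hess_h|^2+\sum_{a,b=1}^n(G_u^{-1})_{ab}\langle\Hess_{u^a},\Hess_{u^b}\rangle.\]
It is unchanged when $u$ is replaced by $Tu$ with $T\in GL_n(\R)$.
For this reason we will need no bound on the matrices $T_{x,t}$.

Let $B_t(x)\subset B_2(m)$ with $t\le1$, and let $v=T_{x,t}u$.
Since $G_v\le C(n)I$, we have
\begin{equation}\label{dom}
|\Hess_h|+|\Hess_v|\le C(n)\Theta\quad\text{on }B_t(x).
\end{equation}
Conversely, $\Theta\le C(n)(|\Hess_h|+|\Hess_v|)$ wherever $|G_v-I|\le1/2$, and the rest of $B_t(x)$ has relative measure at most $2\epsilon$.
Also $[|\Hess_h|^2]_{B_t(x)}\le C(n)t^{-2}$, by integrating \eqref{boch} against a cutoff function on $B_{2t}(x)$.
So the Cauchy-Schwarz inequality gives
\begin{equation}\label{rough}
[\Theta]_{B_t(x)}\le C(n)\left(t^{-1}+\sqrt\epsilon\,[\Theta^2]_{B_t(x)}^{1/2}\right).
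\end{equation}
Put $\rho:=\epsilon^{-1/(2n)}$.
The main step is the following oscillation estimate.

\begin{lemma}\label{osc}
For every $\eta>0$ the following holds if $\epsilon\le\epsilon(n,\eta)$.
Whenever $\rho r\le1$ and $B_{\rho r}(x)\subset B_2(m)$,
\[\left[|\Theta-[\Theta]_{B_r(x)}|\right]_{B_r(x)}\le\eta\sup_{r\le t\le\rho r}\left[\Theta^2+|\Ric|+1\right]_{B_t(x)}^{1/2}.\]
\end{lemma}

\begin{proof}
Suppose that for some $\eta$ there are counterexamples with $\epsilon_j\to0$.
Then $\rho_j\to\infty$ and $r_j\to0$.
Multiply the metric by $r_j^{-2}$ and put
\[v_j^0:=r_j^{-1}(h_j-h_j(x_j)),\qquad(v_j^1,\dots,v_j^n):=r_j^{-1}T_{x_j,\rho_jr_j}(u_j-u_j(x_j)).\]
From now on all quantities refer to the rescaled data, and $B_t$ stands for $B_t(x_j)$.
With
\[\ell_j^2:=\sup_{1\le t\le\rho_j}\left[\Theta_j^2+|\Ric|+r_j^2\right]_{B_t},\]
the failure of the estimate reads
\begin{equation}\label{fail}
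\left[|\Theta_j-[\Theta_j]_{B_1}|\right]_{B_1}>\eta\ell_j.
\end{equation}

Since $\epsilon_j\rho_j\to0$, the rescaled manifolds converge to $\R^n$ without collapsing.
On $B_{\rho_j}$ we have $|\nabla v_j^a|\le C(n)$, $|\Delta v_j^a|\le r_j$ and $|\nabla\Delta v_j^a|\le r_j^2$ for $0\le a\le n$.
So along a subsequence the $v_j^a$ are tame on every ball.
Their limits are Lipschitz harmonic functions on $\R^n$, hence affine.
Put $g_j^{ab}:=\langle\nabla v_j^a,\nabla v_j^b\rangle$.
Since $\epsilon_j\rho_j^n\to0$, we have
\begin{equation}\label{gram}
\int_{B_1}|g_j^{ab}-\delta_{ab}|\to0\quad\text{for }1\le a,b\le n.
\end{equation}

\begin{claim}\label{const}
Along a subsequence, for $0\le a,b\le n$, the forms $\ell_j^{-1}dg_j^{ab}$ $L^{3/2}$-converge strongly on $B_1(0_n)$ to constant $1$-forms.
\end{claim}

If $\inf_j\ell_j>0$, the forms converge to $0$ by Proposition \ref{tame}, because the limits of $g_j^{ab}$ are constant.
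Otherwise we may assume $\ell_j\to0$.
Put $w_j:=\ell_j^{-1}(g_j^{ab}-[g_j^{ab}]_{B_1})$.
By \eqref{dom} and the polarized form of \eqref{boch},
\[|dg_j^{ab}|\le C(n)\Theta_j,\qquad|\Delta g_j^{ab}|\le C(n)\left(\Theta_j^2+|\Ric|+r_j^2\right).\]
Thus for $1\le t\le\rho_j$,
\[[|dw_j|^2]_{B_t}\le C(n),\qquad[|\Delta w_j|]_{B_t}\le C(n)\ell_j.\]
By the Poincar\'e inequality, $w_j$ is bounded in $H_{1,2}$ on every fixed ball.
By (P1), (P3) and (P4), a subsequence converges to a harmonic function $w$ on $\R^n$ with $[|dw|^2]_{B_t(0_n)}\le C(n)$ for all $t\ge1$.
The mean value property and Liouville's theorem show that $dw$ is constant.
Lemma \ref{trunc} gives the strong convergence, and Claim \ref{const} follows.

By Claim \ref{const} and \eqref{koszul}, the functions $\ell_j^{-1}\Hess_{v_j^c}(\nabla v_j^a,\nabla v_j^b)$ $L^{3/2}$-converge strongly on $B_1(0_n)$ to constants $\gamma^c_{ab}$.
Together with \eqref{gram}, this shows that
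\[\ell_j^{-1}\Theta_j-\Bigl(\sum_{c=0}^n\sum_{a,b=1}^n(\gamma^c_{ab})^2\Bigr)^{1/2}\to0\]
in measure on $B_1$.
As $[\ell_j^{-2}\Theta_j^2]_{B_1}\le1$, this difference tends to $0$ in $L^1$.
This contradicts \eqref{fail}.
\end{proof}

We pass from oscillation estimates to integral estimates by the sharp function method, as in \cite{Kr}.

\textit{A proof of Theorem \ref{epsreg}.}

Let $\eta\in(0,1)$, to be chosen, and take $\epsilon\le\min\{\eta^2,\epsilon(n,\eta)\}$.
For $y\in B_2(m)$ put $s=s(y):=(2-d(m,y))/10$.
For $x\in B_s(y)$ put
\[\mathcal M(x):=\sup_{0<t\le2s}\left[\Theta^2+|\Ric|+1\right]_{B_t(x)}.\]
Using Lemma \ref{osc} for radii at most $2s/\rho$ and \eqref{rough} for the larger ones, we obtain
\[\Theta^\sharp\le C(n)\left(\eta\mathcal M^{1/2}+\rho/s\right)\quad\text{on }B_s(y).\]
Apply \eqref{FS} with exponent $2q$, estimate $[\Theta]_{B_s(y)}$ by \eqref{rough}, and use the Hardy-Littlewood maximal inequality in $L^q$.
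This is the step which needs $q>1$.
We get
\begin{equation}\label{step}
\int_{B_s(y)}\Theta^{2q}\le C_0\eta^{2q}\int_{B_{3s}(y)}\left(\Theta^{2q}+|\Ric|^q+1\right)+C_0(\rho/s)^{2q}
\end{equation}
with $C_0=C_0(n,q)$.
Put
\[Q:=\sup_{y\in B_2(m)}s(y)^{2q}\int_{B_{s(y)}(y)}\Theta^{2q},\]
which is finite because $\Theta$ is continuous on $\overline B_2(m)$.
The ball $B_{3s}(y)$ is covered by $N(n)$ balls $B_{s/2}(z)$ with $z\in B_{3s}(y)$, and $s(z)\ge s/2$ for these centers.
Hence \eqref{step} yields
\[Q\le C_0N(n)(2\eta)^{2q}Q+C(n,q)\left(\rho^{2q}+\int_{B_2(m)}|\Ric|^q\right).\]
Choose $\eta=\eta(n,q)$ so that the coefficient of $Q$ on the right is at most $1/2$.
This fixes $\epsilon$, $\rho$ and $\delta$ in terms of $n$ and $q$.
Since $|\Hess_h|\le\Theta$ and $s\ge1/10$ on $B_1(m)$, a covering of $B_1(m)$ finishes the proof. \hfill$\Box$

\subsection{The singular set.}
The next lemma is a form of the principle that the measure in Bochner's formula does not charge sets of zero capacity.
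See \cite{Sa} and \cite[Section 10]{AH}.

\begin{lemma}\label{cap}
Let the sequence be noncollapsed, let $\{h_i\}_i$ be tame on $B_R(m_\infty)$, and let $\mu$ be a subsequential weak limit of the measures $\beta(h_i)\upsilon_i$.
Then $\mu(E)=0$ for every Borel set $E\subset B_R(m_\infty)$ with $H^{n-2}(E)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{mass}, $\mu$ is a Radon measure, so we may assume that $E$ is a compact subset of $B_r(m_\infty)$ with $r<R$.
By \eqref{mass} and (P3), $w:=|\nabla h_\infty|^2\in H_{1,2}(B_r(m_\infty))$ and $d|\nabla h_i|^2$ $L^2$-converges weakly to $dw$.
Let $\phi\ge0$ be Lipschitz with compact support in $B_r(m_\infty)$.
Testing \eqref{boch} with the approximations of $\phi$ from (P4) and passing to the limit, we get
\begin{equation}\label{test}
\int\phi\,d\mu\le\frac12\int|d\phi||dw|\,d\upsilon+C\int\phi\,d\upsilon,
\end{equation}
with $C$ independent of $\phi$.

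For small $\tau>0$, cover $E$ by finitely many balls $B_{t_k}(y_k)$ with $y_k\in E$, $t_k<\tau$ and $\sum_kt_k^{n-2}\le C_E$, where $C_E$ is independent of $\tau$.
Put
\[\phi:=\max_k\min\left\{1,\left(2-d(\cdot,y_k)/t_k\right)_+\right\}.\]
Then $\phi=1$ on $E$, $\|d\phi\|_{L^2}\le C$ and $\upsilon(\{\phi>0\})\le C\tau^2$.
So \eqref{test} gives $\mu(E)\le C\|dw\|_{L^2(\{\phi>0\})}+C\tau^2$, which tends to $0$ with $\tau$.
\end{proof}

\textit{A proof of Theorem \ref{endpoint}.}

By \textbf{(H3)}, Lemma \ref{approx} and (P6), it suffices to treat a tame sequence $\{h_i\}_i$.
The lower Ricci bound gives $|\Ric_{M_i}|\le C(n)(1+|s_{M_i}|)$, so $\Ric_{M_i}$ is bounded in $L^q$.
Let $\nu\le\mu$ be subsequential weak limits of $|\Hess_{h_i}|^2\upsilon_i\le\beta(h_i)\upsilon_i$.

Let $x\in B_R(m_\infty)$ be regular and let $x_i\to x$.
For a sufficiently small $t>0$, the manifolds $(M_i,t^{-2}g_{M_i},x_i)$ satisfy \eqref{flat} for all large $i$.
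Theorem \ref{epsreg}, applied to a fixed multiple of $h_i$, bounds $\Hess_{h_i}$ in $L^{2q}(B_t(x_i))$.
By Proposition \ref{tame} these Hessians $L^{3/2}$-converge strongly.
Since $2q>2$, they $L^2$-converge strongly on $B_t(x)$.

Hence $\nu=|\Hess_{h_\infty}|^2\upsilon$ on an open set containing all regular points of $B_R(m_\infty)$.
Its complement is $\nu$-null by Theorem \ref{sing} and Lemma \ref{cap}.
Since metric spheres are $\upsilon$-null, for $r<R$ we conclude that
\[\limsup_i\int_{B_r(m_i)}|\Hess_{h_i}|^2d\upsilon_i\le\nu(\overline B_r(m_\infty))\le\int_{B_r(m_\infty)}|\Hess_{h_\infty}|^2d\upsilon.\]
Together with \textbf{(H3)}, this is the strong convergence. \hfill$\Box$

\subsection{Counterexamples.}
The first example uses cone points, which were used to disprove Calder\'on-Zygmund inequalities for large exponents in \cite{DZ}.
In the second, the number and size of the bubbles follow the critical scaling of Cioranescu-Murat \cite{CM}.

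\textit{A proof of Theorem \ref{examples}.}

$(1)$ It suffices to treat $n=2$, since we can take products with a fixed flat torus.
Here we use the Riemannian measure.
Let $P_i$ be boundaries of convex polytopes converging to the unit ball of $\R^3$.
With their intrinsic metrics they converge to the round sphere $\mathbf S^2$.
Rounding off the cone points by concave warping functions gives smooth surfaces $P_{i,k}\to P_i$ as $k\to\infty$, with Gauss curvature $\kappa\ge0$ supported in caps that shrink to the vertices.

Let $f_{i,k}$ be a first nonconstant eigenfunction on $P_{i,k}$ with $L^2$-norm $1$.
The eigenvalues converge as $k\to\infty$ \cite[Theorem 7.9]{CC3}.
So by \eqref{mean}, applied as in Lemma \ref{approx}, a subsequence of $\{f_{i,k}\}_k$ is tame.
Lemma \ref{cap}, with $E$ the finite set of vertices, shows that along this subsequence
\[\int_{P_{i,k}}\kappa|\nabla f_{i,k}|^2\to0.\]
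Choose $k=k(i)$ such that this integral and $d_{GH}(P_{i,k},P_i)$ are less than $1/i$, and put $M_i:=P_{i,k(i)}$ and $f_i:=f_{i,k(i)}$.

Then $M_i\to\mathbf S^2$ without collapsing, and $\|s_{M_i}\|_{L^1}=8\pi$ by the Gauss-Bonnet theorem.
The eigenvalues $\lambda_i$ tend to $2$, and a subsequence of $f_i$ converges uniformly to a first eigenfunction $f_\infty$ on $\mathbf S^2$ with $L^2$-norm $1$.
Integrating \eqref{boch} gives
\[\int_{M_i}|\Hess_{f_i}|^2=\lambda_i^2-\int_{M_i}\kappa|\nabla f_i|^2\to4.\]
But $\Hess_{f_\infty}=-f_\infty g_{\mathbf S^2}$, so $\int|\Hess_{f_\infty}|^2=2$.

$(2)$ Let $\epsilon:=i^{-3}$, $\Lambda:=(i^{-1}\mathbf Z)^3\cap[0,1)^3$ and
\[V(x):=1+\sum_{z\in\Lambda}\frac{\epsilon}{2|x-z|}.\]
Let $M_i$ be the multi-Taub-NUT manifold with potential $V$ \cite{Haw,LB}.
It is complete and Ricci-flat, and it has a smooth map $\pi:M_i\to\R^3$ which is a circle bundle over $\R^3\setminus\Lambda$.
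There the metric is $V|dx|^2+V^{-1}\epsilon^2\theta^2$, where $\theta$ is a connection form of period $2\pi$ with $\epsilon\,d\theta=*dV$.
The function $f_i:=x^1\circ\pi$ is harmonic, and
\[|\nabla f_i|^2=V^{-1}\le1,\qquad\Hess_{f_i}(\nabla f_i,\nabla f_i)=-\tfrac12V^{-3}\partial_1V.\]

Choose $m_i$ over $o:=(-3,0,0)$.
The map $\pi$ is $1$-Lipschitz, its fibers have length at most $2\pi\epsilon$, and $V\le5/4$ on $B_1(o)$.
Since $\pi_*\vol=2\pi\epsilon V\,dx$, the volume of $B_1(m_i)$ is comparable to $\epsilon$.
Thus the sequence collapses, and $\pi_*\upsilon_i$ is comparable to $V\,dx$, uniformly in $i$.
Pass to a subsequence along which the spaces and the functions converge.

Let $z(x)$ be a point of $\Lambda$ nearest to $x$.
All other points of $\Lambda$ are at distance at least $1/(2i)$ from $x$, so comparison with an integral gives
\begin{equation}\label{riemann}
\epsilon\sum_{z\ne z(x)}\left(|x-z|^{-1}+|x-z|^{-2}\right)\le C.
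\end{equation}
Let
\[A_i:=\bigcup_{z\in\Lambda}\left\{x;\ |x-z|\le2\epsilon,\ x^1-z^1\ge\epsilon\right\}.\]
For large $i$ its Euclidean volume is a constant times $i^3\epsilon^3=\epsilon^2$.
By \eqref{riemann}, $V\le C$ and $|\partial_1V|\ge(16\epsilon)^{-1}-C$ on $A_i$.
Therefore
\begin{equation}\label{conc}
\upsilon_i(\pi^{-1}(A_i))\to0,\qquad\liminf_i\int_{\pi^{-1}(A_i)}\Hess_{f_i}(\nabla f_i,\nabla f_i)^2d\upsilon_i>0.
\end{equation}

It remains to see that these sets stay in a fixed ball.
By \eqref{riemann}, $\sqrt V\le C+\sqrt\epsilon\,|x-z(x)|^{-1/2}$.
The integral of $|x-z(x)|^{-1/2}$ over a segment of length $1/i$ is at most $Ci^{-1/2}$, since only a bounded number of points of $\Lambda$ lie within $1/i$ of it.
So a segment from $o$ to $A_i$ which avoids $\Lambda$ has horizontal lifts of length at most $C+C\sqrt{\epsilon i}\le C$.
The endpoints of such segments are dense in $A_i$.
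Hence $\pi^{-1}(A_i)\subset B_r(m_i)$ for some $r$ independent of $i$.
By \eqref{conc} and (P2), $\Hess_{f_i}(\nabla f_i,\nabla f_i)$ does not $L^2$-converge strongly on $B_r(m_\infty)$. \hfill$\Box$

\section{Applications}
\subsection{The optimal exponent.}\mbox{}

\textit{A proof of Corollary \ref{exponent}.}

All statements below are local.
Put $2^*:=2n/(n-2)$ and $p_1:=n/(n-1)$, so that $1/p_1=1/2+1/2^*$ and $2p_1<2^*$.
By \textbf{(H3)} and the Sobolev inequality, $f_i$ and $|\nabla f_i|$ are bounded in $L^{2^*}$.
This gives \textbf{(H1)} with our $p_1$.
H\"older's inequality bounds $|\nabla f_i|^2$ in $H_{1,p_1}$, and (P3) gives \textbf{(H2)}.
For optimality, take $0\ne\phi\in C_c^\infty(B_R(0_n))$ and $f_i(x):=i^{n/2-2}\phi(ix)$ on $\R^n$.
These satisfy \eqref{hyp} with $p=2$, while $\|\nabla|\nabla f_i|^2\|_{L^s}$ is a positive multiple of $i^{n-1-n/s}$, which is unbounded for $s>p_1$.

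Now suppose that $\Delta f_i$ converges strongly, and take $h_i^j$ from Lemma \ref{approx}.
The Sobolev inequality gives $\lim_j\limsup_i\|\nabla(f_i-h_i^j)\|_{L^{2^*}}=0$.
Moreover
\[\left|\nabla|\nabla f_i|^2-\nabla|\nabla h_i^j|^2\right|\le2|\Hess_{f_i-h_i^j}||\nabla f_i|+2|\Hess_{h_i^j}||\nabla(f_i-h_i^j)|,\]
so the left side tends to $0$ in $L^{p_1}$ in the same sense.
Since $p_1<2$, Proposition \ref{tame} and (P6) complete the proof. \hfill$\Box$

\subsection{The Ricci tensor of the limit space.}\mbox{}

\textit{A proof of Corollary \ref{bochner}.}

Let $S$ be any subsequential $L^q$-weak limit of $\Ric_{M_i}$.
It is symmetric.
We first prove the formula with $S$ in place of $\Ric_{M_\infty}$.
Take $\phi_i\to\phi$ as in (P4), with supports in a fixed smaller ball.
The formula holds on $M_i$ for $f_i$ and $\phi_i$, by \eqref{boch} and smoothing.
Its left side converges by \textbf{(H2)}, and the Hessian term converges by Theorem \ref{endpoint}.
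The terms containing $\Delta f_i$ converge by assumption.
The Ricci term converges by (P1), because $\phi_i\,df_i\otimes df_i$ is uniformly bounded and converges strongly.

Next let $\Phi$ be a compactly supported Lipschitz function on $M_\infty$, and let $\Phi_i$ be smooth approximations as in (P4).
The functions $h_i:=J\Phi_i$ are bounded in $H_{1,2}(M_i)$.
As in the proof of Lemma \ref{approx}, a subsequence is tame on every ball.
Its limit $h$ belongs to $H_{1,2}(M_\infty)$ and solves $(\Delta^\upsilon+1)h=\Phi$.
Thus $h=(\Delta^\upsilon+1)^{-1}\Phi$, whatever the approximating sequence is.

The formula just proved expresses $S(\nabla h,\nabla h)$ in terms of the limit space alone.
These functions $h$ form a dense linear subspace of $H_{1,2}(M_\infty)$, so the gradients of countably many of them span $T_xM_\infty$ for a.e.\ $x$.
By polarization, $S$ is determined by the limit space.
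In particular the whole sequence $\Ric_{M_i}$ converges weakly.
Finally, weak convergence passes to contractions in the noncollapsed case \cite[subsection 3.2.4]{H}, which gives the assertion on $s_{M_i}$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AH} L. Ambrosio and S. Honda, New stability results for sequences of metric measure spaces with uniform Ricci bounds from below, in \textit{Measure theory in non-smooth spaces}, De Gruyter, 2017, 1--51.
\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BS} H. Brezis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.
\bibitem{CCT} J. Cao, L.-J. Cheng and A. Thalmaier, Hessian heat kernel estimates and Calder\'on-Zygmund inequalities on complete Riemannian manifolds, arXiv:2108.13058.
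\bibitem{CC0} J. Cheeger and T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996), 189--237.
\bibitem{CC1} J. Cheeger and T. H. Colding, On the structure of spaces with Ricci curvature bounded below, I, J. Differential Geom. 46 (1997), 406--480.
\bibitem{CC3} J. Cheeger and T. H. Colding, On the structure of spaces with Ricci curvature bounded below, III, J. Differential Geom. 54 (2000), 37--74.
\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below, Ann. of Math. 193 (2021), 407--538.
\bibitem{CN} J. Cheeger and A. Naber, Regularity of Einstein manifolds and the codimension $4$ conjecture, Ann. of Math. 182 (2015), 1093--1165.
\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \textit{Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 45--93.
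\bibitem{DZ} G. De Philippis and J. N\'u\~nez-Zimbr\'on, The behavior of harmonic functions at singular points of RCD spaces, Manuscripta Math. 171 (2023), 155--168.
\bibitem{DK} H. Dong and D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.
\bibitem{Haw} S. W. Hawking, Gravitational instantons, Phys. Lett. A 60 (1977), 81--83.
\bibitem{Hlip} S. Honda, Ricci curvature and convergence of Lipschitz functions, Comm. Anal. Geom. 19 (2011), 79--158.
\bibitem{H} S. Honda, Ricci curvature and $L^p$-convergence, J. Reine Angew. Math. 705 (2015), 85--154; arXiv:1212.2052.
\bibitem{Hspec} S. Honda, Spectral convergence under bounded Ricci curvature, J. Funct. Anal. 273 (2017), 1577--1662.
\bibitem{Hell} S. Honda, Elliptic PDEs on compact Ricci limit spaces and applications, Mem. Amer. Math. Soc. 253 (2018), no. 1211.
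\bibitem{HZ} S. Honda and R. Zhang, Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius, arXiv:2608.16021.
\bibitem{Kr} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007), 453--475.
\bibitem{LB} C. LeBrun, Complete Ricci-flat K\"ahler metrics on $\mathbf C^n$ need not be flat, Proc. Sympos. Pure Math. 52, Part 2 (1991), 297--304.
\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.
\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.
\bibitem{Sa} G. Savar\'e, Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.
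\end{thebibliography}

\end{document}
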